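\documentclass[11pt,leqno]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}
\small

\title{\bf On the smallest sections of the cross-polytope in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Let $B_1^n$ be the unit ball of $\ell_1^n$. Its central sections of least volume are known in dimensions
$1$, $2$ and $n-1$. We determine them in dimension $n-2$: for all $n\gr 3$ and all subspaces $E$ of codimension two,
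\begin{equation*}
|B_1^n\cap E|\gr |B_1^n\cap E_n|,\qquad\hbox{where}\quad
E_n=\Big\{x\in\R^n:\sum_{j=1}^n x_je^{i\pi j/n}=0\Big\}.
\end{equation*}
Equality holds only for the images of $E_n$ under signed permutations of the coordinates, and the minimum is
given by an explicit trigonometric sum. The proof rests on a sharp lower bound for the averages, over circles, of the
Fourier transform of a planar marginal of the exponential measure. The same bound yields sharp moment inequalities for sums of
vectors in the plane with independent symmetric exponential coefficients.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $B_p^n=\{x\in\R^n:\sum_j|x_j|^p\ls 1\}$, so that $B_1^n$ is the cross-polytope. We write ${\rm Gr}_k$ for the set of
$k$-dimensional subspaces of $\R^n$, and $|A|$ for the volume of a convex set $A$ in its affine hull.
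Meyer and Pajor \cite{Meyer-Pajor} proved that
\begin{equation}\label{eq:intro-1}
|B_1^n\cap E|\ls |B_1^k|=\frac{2^k}{k!}
\end{equation}
for all $E\in {\rm Gr}_k$. Thus the coordinate subspaces give the largest sections in every dimension. Much less is known
about the smallest ones.

\begin{question}\label{question}
Given $1\ls k\ls n-1$, what is the minimum of $|B_1^n\cap E|$ over $E\in {\rm Gr}_k$, and which subspaces attain it?
\end{question}

For $k=1$ the Cauchy--Schwarz inequality shows that the line spanned by $(1,\ldots ,1)$ is a minimizer. For $k=n-1$ the hyperplane
orthogonal to this line is a minimizer. This is also due to Meyer and Pajor. Koldobsky \cite{Koldobsky-1998} extended it to
$B_p^n$ for all $0<p<2$, and Eskenazis, Nayar and Tkocz \cite{ENT} strengthened it to a Schur monotonicity theorem.
The case $k=2$ was settled by Nazarov, whose result appears in the paper \cite{CNT} of Chasapis, Nayar and Tkocz: for $n\gr 3$ and $F\in {\rm Gr}_2$,
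\begin{equation}\label{eq:intro-2}
|B_1^n\cap F|\gr \frac{n^2\sin^3\frac{\pi}{2n}}{\cos\frac{\pi}{2n}},
\end{equation}
and the bound is attained by a section which is a regular $2n$-gon. To our knowledge no other case has been solved.
The survey \cite{NT-survey} describes the history of the question and of its analogues for other bodies;
see \cite{Vu} and \cite{Ambrus-Gargyan} for recent work on the cube and on the simplex.

In this article we answer Question \ref{question} for $k=n-2$. Put
\begin{equation}\label{eq:intro-3}
w_j=\sqrt{\frac{2}{n}}\,\Big(\cos\frac{j\pi}{n},\,\sin\frac{j\pi}{n}\Big)\in\R^2\quad (1\ls j\ls n),\qquad
E_n=\Big\{x\in\R^n:\sum_{j=1}^nx_jw_j=0\Big\}.
\end{equation}
Our main result, proved in Section \ref{sections}, is the following.

\begin{theorem}\label{th:intro-1}
Let $n\gr 3$. For every $E\in {\rm Gr}_{n-2}$,
\begin{equation}\label{eq:intro-4}
|B_1^n\cap E|\gr m_n:=\frac{2^{3n-4}}{n\,(n-2)!}\sum_{l=1}^{n-1}(-1)^{l-1}\,l\,\sin\frac{l\pi}{2n}\,\cos^{2n-3}\frac{l\pi}{2n}.
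\end{equation}
Equality holds if and only if $E$ is the image of $E_n$ under a signed permutation of the coordinates.
\end{theorem}

For $n=3$ we get $m_3=2/\sqrt{3}$, and for $n=4$ we get $m_4=12\sqrt{2}-16$, in agreement with \eqref{eq:intro-2}. The first new value is
$m_5\approx 0.5895$, and the minimum in Question \ref{question} is now known for all $k$ when $n\ls 5$.
The plane $E_n^{\perp}$ cuts $B_1^n$ in a regular $2n$-gon and gives equality in \eqref{eq:intro-2}. So the minima in dimensions $2$ and $n-2$ are attained on
orthogonal complements, just as in dimensions $1$ and $n-1$.

\smallskip

In codimension one the Fourier formula for the volume involves only the lengths of the projections of the coordinate vectors onto
$E^{\perp}$, and a convexity argument shows that these lengths should be equal. In codimension two the directions of the projections
enter as well, and the integrand is not a convex function of them. We handle the directions by averaging over each circle
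centered at the origin of $E^{\perp }$ separately.

We say that vectors $v_1,\ldots ,v_n\in\R^2$ form a {\sl regular system} if they are obtained from $w_1,\ldots ,w_n$ by a rotation,
a permutation and changes of sign. In other words, they all have length $\sqrt{2/n}$ and they span $n$ equally spaced lines.
In Section \ref{means} we show that regular systems are extremal on every circle. Here $\sigma$ is the uniform probability measure on $S^1$.

\begin{theorem}\label{th:intro-2}
Let $n\gr 2$ and let $v_1,\ldots ,v_n\in\R^2$ satisfy $\sum_{j=1}^n\|v_j\|_2^2=2$. Let $r>0$ and $s=\sqrt{1+2r^2/n}$. Then
\begin{equation}\label{eq:intro-5}
\int_{S^1}\prod_{j=1}^n\frac{1}{1+r^2\langle v_j,\xi\rangle^2}\,d\sigma (\xi )\gr \frac{4^n}{(s+1)^{2n}-(s-1)^{2n}},
\end{equation}
with equality if and only if $v_1,\ldots ,v_n$ form a regular system.
\end{theorem}

The proof has two steps. First, we write the integrand as $|P|^{-2}$, where $P$ is a polynomial with no zeros in the closed unit disc, and we bound
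its mean from below using only the first and the last coefficient of $P$. This bound comes from the classical theory of orthogonal polynomials on
the circle (see Remark \ref{rem:szego}). The moduli of these two coefficients do not depend on the directions of the $v_j$.
Second, we use Maclaurin's inequality to optimize over the lengths.

\smallskip

In Section \ref{moments} we apply Theorem \ref{th:intro-2} to moments. Let $X_1,\ldots ,X_n$ be independent random variables with density
$\frac12e^{-|t|}$. For real coefficients, sharp comparisons of the moments of $\sum_j a_jX_j$ were obtained in \cite{ENT}. For
coefficients in the plane we have the following.

\begin{theorem}\label{th:intro-3}
Let $n\gr 2$ and let $v_1,\ldots ,v_n\in\R^2$ satisfy $\sum_{j=1}^n\|v_j\|_2^2=2$. If $0<q<2$, then
\begin{equation}\label{eq:intro-6}
\E\Big\|\sum_{j=1}^nX_jv_j\Big\|_2^q\ls \E\Big\|\sum_{j=1}^nX_jw_j\Big\|_2^q.
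\end{equation}
If $-2<q<0$ or $2<q<4$, then the reverse inequality holds. In each case equality holds if and only if $v_1,\ldots ,v_n$ form a regular system.
\end{theorem}

We do not settle Question \ref{question} in the range $3\ls k\ls n-3$, nor its analogue for $B_p^n$ with $p\neq 1$.
Remark \ref{rem:limits} indicates where our argument is specific to $k=n-2$ and $p=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and background}\label{notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The standard inner product is $\langle\cdot ,\cdot\rangle$, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the $\ell_1$ and Euclidean norms.
The unit circle of the complex plane is $\T$, and $\int_{\T}$ always means integration with respect to normalized arc length.
For a system $v=(v_1,\ldots ,v_n)$ of vectors in $\R^2$ we put
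\begin{equation}\label{eq:notation-1}
S_v=\sum_{j=1}^nX_jv_j,\qquad
\varphi_v(x)=\E e^{i\langle x,S_v\rangle}=\prod_{j=1}^n\frac{1}{1+\langle v_j,x\rangle^2},\qquad
A_v(r)=\int_{S^1}\varphi_v(r\xi )\,d\sigma (\xi ).
\end{equation}
Thus $A_v(r)$ is the left hand side of \eqref{eq:intro-5}.

\medskip

\noindent {\bf 2.1. Subspaces of codimension two}. Let $E\in {\rm Gr}_{n-2}$ and choose an orthonormal basis $f,g$ of $E^{\perp}$.
We associate with $E$ the vectors $v_j=(f_j,g_j)\in\R^2$, where $f_j$ and $g_j$ are the coordinates of $f$ and $g$. They span $\R^2$, and
\begin{equation}\label{eq:notation-2}
\sum_{j=1}^n\|v_j\|_2^2=2,\qquad E=\Big\{x\in\R^n:\sum_{j=1}^nx_jv_j=0\Big\}.
\end{equation}
Since $\sum_{j=1}^ne^{2\pi ij/n}=0$, the $2\times n$ matrix with columns $w_1,\ldots ,w_n$ has orthonormal rows. Hence $w=(w_1,\ldots ,w_n)$
is a system associated with $E_n$. A signed permutation of the coordinates of $\R^n$ permutes the $v_j$ and changes their signs, while
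a rotation of all the $v_j$ does not change $E$. It follows that $E$ is the image of $E_n$ under a signed permutation whenever $v$ is regular.

\medskip

\noindent {\bf 2.2. A formula for the volume}. The next lemma is a standard consequence of Fourier inversion. The method goes back to
Ball \cite{Ball} for the cube and to Meyer and Pajor \cite{Meyer-Pajor} for the cross-polytope; see also \cite{Koldobsky-book} and \cite{NT-survey}.

\begin{lemma}\label{lem:volume}
Let $n\gr 3$, let $E\in {\rm Gr}_{n-2}$ and let $v$ be a system associated with $E$. Then
\begin{equation}\label{eq:notation-3}
|B_1^n\cap E|=\frac{2}{\pi}\,|B_1^{n-2}|\int_0^{\infty}A_v(r)\,r\,dr.
\end{equation}
\end{lemma}

\begin{proof}
If $X=(X_1,\ldots ,X_n)$, then $S_v=(\langle X,f\rangle ,\langle X,g\rangle )$. So $S_v$ has the density
$$\rho (y)=2^{-n}\int_Ee^{-\|x+y_1f+y_2g\|_1}\,dx,$$
which is continuous by dominated convergence. Writing $e^{-\|x\|_1}=\int_{\|x\|_1}^{\infty}e^{-t}dt$ we obtain
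$$\rho (0)=2^{-n}\,|B_1^n\cap E|\int_0^{\infty}t^{n-2}e^{-t}dt=\frac{|B_1^n\cap E|}{4\,|B_1^{n-2}|}.$$
Two of the $v_j$ are linearly independent, so $\varphi_v$ is integrable on $\R^2$. Fourier inversion and polar coordinates give
$$\rho (0)=\frac{1}{4\pi^2}\int_{\R^2}\varphi_v(x)\,dx=\frac{1}{2\pi}\int_0^{\infty}A_v(r)\,r\,dr.$$
Comparing the two expressions proves the lemma.
\end{proof}

\noindent {\bf 2.3. Symmetric functions}. Let $e_k$ be the $k$-th elementary symmetric polynomial in $n$ variables, with $e_0=1$.
Maclaurin's inequality \cite[Theorem~52]{HLP} states that for positive $s_1,\ldots ,s_n$ and $0\ls k\ls n$,
\begin{equation}\label{eq:notation-4}
e_k(s_1,\ldots ,s_n)\ls \binom{n}{k}\Big(\frac{s_1+\cdots +s_n}{n}\Big)^k.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bounds for the averages over circles}\label{means}
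%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section contains the proof of Theorem \ref{th:intro-2}. The first lemma will take care of the directions of the vectors, and the
second one of their lengths.

\begin{lemma}\label{lem:polynomial}
Let $n\gr 1$ and let $P(z)=c_0+c_1z+\cdots +c_nz^n$ have no zeros in the closed unit disc (we allow $c_n=0$). Then
$D:=|c_0|^2-|c_n|^2$ is positive and
\begin{equation}\label{eq:means-1}
\int_{\T}\frac{1}{|P|^2}\gr\frac{1}{D}.
\end{equation}
Equality holds if and only if $c_j=0$ for all $1\ls j\ls n-1$.
\end{lemma}

\begin{proof}
Define
$$P^{\ast}(z)=\sum_{j=0}^n\overline{c_{n-j}}\,z^j\qquad\hbox{and}\qquad Q=\overline{c_0}\,P-c_nP^{\ast}.$$
On $\T$ we have $P^{\ast}=z^n\overline{P}$. The function $1/P$ is holomorphic near the closed disc, so the mean value property gives
$$\int_{\T}\frac{1}{P}=\frac{1}{c_0},\qquad \int_{\T}\frac{z^n}{P}=0,\qquad \int_{\T}\frac{P^{\ast}}{P}=\frac{\overline{c_n}}{c_0}.$$
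From the first two identities,
\begin{equation}\label{eq:means-2}
\int_{\T}\frac{Q}{|P|^2}=\int_{\T}\frac{\overline{c_0}}{\overline{P}}-c_n\int_{\T}\frac{z^n}{P}=1.
\end{equation}
From the third one, and because $|P^{\ast}/P|=1$ on $\T$,
\begin{equation}\label{eq:means-3}
\int_{\T}\frac{|Q|^2}{|P|^2}=\int_{\T}\Big|\overline{c_0}-c_n\frac{P^{\ast}}{P}\Big|^2
=|c_0|^2+|c_n|^2-2\,{\rm Re}\Big(c_0c_n\int_{\T}\frac{P^{\ast}}{P}\Big)=D.
\end{equation}
By \eqref{eq:means-2} the polynomial $Q$ is not zero, so \eqref{eq:means-3} shows that $D>0$. Expanding the square and using
\eqref{eq:means-2} and \eqref{eq:means-3}, we get
\begin{equation}\label{eq:means-4}
\int_{\T}\frac{|Q-D|^2}{|P|^2}=D^2\int_{\T}\frac{1}{|P|^2}-D.
\end{equation}
This proves \eqref{eq:means-1}, and shows that equality holds exactly when $Q$ is identically equal to $D$.

The constant term of $Q$ is $D$ and its coefficient of $z^n$ is zero. Hence $Q\equiv D$ if and only if
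$\overline{c_0}\,c_j=c_n\overline{c_{n-j}}$ for all $1\ls j\ls n-1$. This is true if all these $c_j$ vanish. Conversely, using the relation for $j$ and
for $n-j$ we find $|c_0|^2|c_j|=|c_n|^2|c_j|$, and therefore $c_j=0$.
\end{proof}

\begin{remark}\label{rem:szego}\rm
The passage from $P$ to $Q$ is one step of the Schur--Cohn algorithm, and Lemma \ref{lem:polynomial} is classical in substance. It can
also be read off from the formula
$$\int_{\T}\frac{1}{|P|^2}=\frac{1}{|c_0|^2}\prod_{j=0}^{n-1}\frac{1}{1-|\gamma_j|^2}$$
for the mass of a Bernstein--Szeg\H{o} weight. Here the $\gamma_j$ are the Verblunsky coefficients of the weight, and $|\gamma_{n-1}|=|c_n/c_0|$;
see \cite[Sections~1.5 and~1.7]{Simon}.
\end{remark}

\begin{lemma}\label{lem:lengths}
Let $s_1,\ldots ,s_n\gr 1$ and let $s=\big(\frac{1}{n}\sum_{j=1}^ns_j^2\big)^{1/2}$. Then
\begin{equation}\label{eq:means-5}
\prod_{j=1}^n(s_j+1)^2-\prod_{j=1}^n(s_j-1)^2\ls (s+1)^{2n}-(s-1)^{2n},
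\end{equation}
with equality if and only if $s_1=\cdots =s_n$.
\end{lemma}

\begin{proof}
The left hand side is the product of the two positive numbers
\begin{align*}
U&=\prod_{j=1}^n(s_j+1)+\prod_{j=1}^n(s_j-1)=2\sum_{n-k\ {\rm even}}e_k(s_1,\ldots ,s_n),\\
V&=\prod_{j=1}^n(s_j+1)-\prod_{j=1}^n(s_j-1)=2\sum_{n-k\ {\rm odd}}e_k(s_1,\ldots ,s_n),
\end{align*}
where $k$ ranges over $0,\ldots ,n$. The arithmetic mean of the $s_j$ is at most $s$. So \eqref{eq:notation-4} gives
$e_k(s_1,\ldots ,s_n)\ls\binom{n}{k}s^k$, and consequently
$$U\ls (s+1)^n+(s-1)^n\qquad\hbox{and}\qquad V\ls (s+1)^n-(s-1)^n.$$
Multiplying these inequalities we obtain \eqref{eq:means-5}. If the $s_j$ are all equal, then equality clearly holds. Otherwise their arithmetic
mean is smaller than $s$, so $e_n(s_1,\ldots ,s_n)<s^n$ and the bound for $U$ is strict.
\end{proof}

\noindent {\bf Proof of Theorem \ref{th:intro-2}.} Write $v_j=\|v_j\|_2(\cos\theta_j,\sin\theta_j)$, with an arbitrary $\theta_j$ if $v_j=0$, and set
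\begin{equation}\label{eq:means-6}
s_j=\sqrt{1+r^2\|v_j\|_2^2},\qquad \alpha_j=\frac{s_j+1}{2},\qquad \beta_j=\frac{s_j-1}{2},\qquad \omega_j=e^{2i\theta_j}.
\end{equation}
Then $\alpha_j-\beta_j=1$ and $4\alpha_j\beta_j=r^2\|v_j\|_2^2$. For $\xi =(\cos\theta ,\sin\theta )$ it follows that
\begin{equation}\label{eq:means-7}
1+r^2\langle v_j,\xi\rangle^2=(\alpha_j-\beta_j)^2+4\alpha_j\beta_j\cos^2(\theta -\theta_j)
=\big|\alpha_j+\beta_j\overline{\omega_j}\,e^{2i\theta}\big|^2.
\end{equation}
Consider the polynomial
\begin{equation}\label{eq:means-8}
P(z)=\prod_{j=1}^n\big(\alpha_j+\beta_j\overline{\omega_j}\,z\big)=c_0+c_1z+\cdots +c_nz^n.
\end{equation}
It has no zeros in the closed unit disc, because $\alpha_j>\beta_j\gr 0$. Moreover $c_0=\prod_j\alpha_j$ and $|c_n|=\prod_j\beta_j$.
The map $\xi\mapsto e^{2i\theta}$ carries $\sigma$ to normalized arc length on $\T$. Hence \eqref{eq:means-7} and Lemma \ref{lem:polynomial} give
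\begin{equation}\label{eq:means-9}
A_v(r)=\int_{\T}\frac{1}{|P|^2}\gr\frac{4^n}{\prod_{j=1}^n(s_j+1)^2-\prod_{j=1}^n(s_j-1)^2}.
\end{equation}
Since $\frac1n\sum_js_j^2=1+2r^2/n=s^2$, inequality \eqref{eq:intro-5} now follows from Lemma \ref{lem:lengths}.

Equality holds in \eqref{eq:intro-5} if and only if it holds in both lemmas. In Lemma \ref{lem:lengths} this means that
$\|v_j\|_2^2=2/n$ for all $j$. In that case $\beta_j>0$, and the zeros of $P$, listed with multiplicity, are
$$-\frac{s+1}{s-1}\,\omega_j,\qquad 1\ls j\ls n.$$
Equality in Lemma \ref{lem:polynomial} then means that $P(z)=c_0+c_nz^n$, that is, these zeros are the $n$ distinct $n$-th roots of a non-zero complex number.
Equivalently, $\omega_1,\ldots ,\omega_n$ are the vertices of a regular $n$-gon, in some order. Since $\omega_j=e^{2i\theta_j}$, this says
exactly that the lines spanned by the $v_j$ are equally spaced. \qed

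%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sections of codimension two}\label{sections}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To pass from circles to sections we integrate \eqref{eq:intro-5} with respect to $r$. Put
$$F_n(s)=(s+1)^{2n}-(s-1)^{2n}.$$
The resulting integral can be evaluated in closed form.

\begin{lemma}\label{lem:integral}
Let $n\gr 2$ and $\psi_l=\frac{l\pi}{2n}$. Then
\begin{equation}\label{eq:sections-1}
\int_1^{\infty}\frac{s\,ds}{F_n(s)}=\frac{\pi}{4n^2}\sum_{l=1}^{n-1}(-1)^{l-1}\,l\,\sin\psi_l\,\cos^{2n-3}\psi_l.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $F_n$ is odd and has degree $2n-1$. For $s=i\tan\psi$ we have $s+1=e^{i\psi}/\cos\psi$ and $s-1=-e^{-i\psi}/\cos\psi$, so
$$F_n(i\tan\psi )=\frac{2i\sin (2n\psi )}{\cos^{2n}\psi},\qquad
F_n'(i\tan\psi )=\frac{4n\cos ((2n-1)\psi )}{\cos^{2n-1}\psi}.$$
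Thus the zeros of $F_n$ are $0$ and $\pm it_l$, where $t_l=\tan\psi_l$ and $1\ls l\ls n-1$. They are all simple, and
$F_n'(\pm it_l)=4n(-1)^l\cos^{2-2n}\psi_l$. The rational function $s/F_n(s)$ vanishes at infinity and has no pole at $0$. Its partial fraction expansion is
$$\frac{s}{F_n(s)}=\sum_{l=1}^{n-1}\frac{it_l}{F_n'(it_l)}\Big(\frac{1}{s-it_l}-\frac{1}{s+it_l}\Big)
=\frac{1}{2n}\sum_{l=1}^{n-1}(-1)^{l-1}\cos^{2n-2}\psi_l\;\frac{t_l^2}{s^2+t_l^2}.$$
Finally, $\int_1^{\infty}t_l^2(s^2+t_l^2)^{-1}ds=t_l\arctan t_l=\psi_l\tan\psi_l$, and \eqref{eq:sections-1} follows.
\end{proof}

\noindent {\bf Proof of Theorem \ref{th:intro-1}.} Let $v$ be a system associated with $E$. By \eqref{eq:notation-2} it satisfies the hypothesis of
Theorem \ref{th:intro-2}. We insert \eqref{eq:intro-5} in Lemma \ref{lem:volume} and substitute $s=\sqrt{1+2r^2/n}$, so that $r\,dr=\frac n2\,s\,ds$. This gives
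\begin{equation}\label{eq:sections-2}
|B_1^n\cap E|\gr \frac{4^nn}{\pi}\,|B_1^{n-2}|\int_1^{\infty}\frac{s\,ds}{F_n(s)}.
\end{equation}
By Lemma \ref{lem:integral} and the formula $|B_1^{n-2}|=2^{n-2}/(n-2)!$, the right hand side equals $m_n$.

If $v$ is not regular, then \eqref{eq:intro-5} is strict for every $r>0$, and so \eqref{eq:sections-2} is strict. Hence equality forces $v$ to be regular,
and then $E$ is the image of $E_n$ under a signed permutation, by Section 2.1. Conversely, the regular system $w$ is associated with $E_n$, so
$|B_1^n\cap E_n|=m_n$. The same holds for the images of $E_n$ under signed permutations, since these are isometries preserving $B_1^n$. \qed

\medskip

The sum in \eqref{eq:intro-4} has large cancellations, and it does not show the size of $m_n$. The next proposition compares $m_n$ with the maximal volume
given by \eqref{eq:intro-1}. In particular, the ratio of the smallest section to the largest one tends to $1/\pi$.

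\begin{proposition}\label{prop:size}
For every $n\gr 3$,
\begin{equation}\label{eq:sections-3}
0<\frac{m_n}{|B_1^{n-2}|}-\frac{2n^2}{\pi (n-1)(2n-1)}\ls\frac{2n}{\pi}\,16^{2-n}.
\end{equation}
\end{proposition}

\begin{proof}
The substitution $s=(1+\tau )/(1-\tau )$ in the right hand side of \eqref{eq:sections-2} gives
\begin{equation}\label{eq:sections-4}
\frac{m_n}{|B_1^{n-2}|}=\frac{2n}{\pi}\int_0^1\frac{(1+\tau )(1-\tau )^{2n-3}}{1-\tau^{2n}}\,d\tau .
\end{equation}
We write $\frac{1}{1-\tau^{2n}}=1+\frac{\tau^{2n}}{1-\tau^{2n}}$. The first term contributes
$$\int_0^1(1+\tau )(1-\tau )^{2n-3}d\tau =\frac{1}{n-1}-\frac{1}{2n-1}=\frac{n}{(n-1)(2n-1)}$$
to the integral. The contribution of the second term is positive. Since $1-\tau^{2n}\gr 1-\tau^2$ and $\tau (1-\tau )\ls\frac14$, it is at most
$\int_0^1\tau^{2n}(1-\tau )^{2n-4}d\tau\ls 4^{4-2n}$.
\end{proof}

\begin{remark}\rm
Jensen's inequality gives the weaker estimate $\int_{\T}|P|^{-2}\gr |c_0|^{-2}$ in place of Lemma \ref{lem:polynomial}. This already leads to the
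main term in \eqref{eq:sections-3}. The equality case of that estimate is never attained here, however. The minimizers are identified by the term $|c_n|^2$,
although its effect on the ratio in \eqref{eq:sections-3} is exponentially small.
\end{remark}

\begin{remark}\label{rem:limits}\rm
The assumption on the codimension allowed us to average over circles and to use holomorphic functions. The assumption $p=1$ was used in
\eqref{eq:means-7}, where we needed the Fourier transform of $e^{-|t|}$ to be the reciprocal of a quadratic polynomial. We do not know whether $E_n$
minimizes $|B_p^n\cap E|$ over ${\rm Gr}_{n-2}$ for all $0<p<2$. For $p=1$, the first case of Question \ref{question} that remains open is $n=6$, $k=3$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Moment inequalities in the plane}\label{moments}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

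Theorem \ref{th:intro-2} says that $A_v(r)\gr A_w(r)$ for every $r>0$, and that the inequality is strict for every $r>0$ unless $v$ is regular.
It can therefore be integrated against any positive weight. We use the standard Fourier representations of powers of the Euclidean norm.

\medskip

\noindent {\bf Proof of Theorem \ref{th:intro-3}.} Let $J(t)=\int_{S^1}\cos (t\xi_1)\,d\sigma (\xi )$. Then
\begin{equation}\label{eq:moments-1}
A_v(r)=\E J(r\|S_v\|_2).
\end{equation}
We have $1-t^2/4\ls J(t)\ls 1$ and $|J(t)|\ls 1$ for all $t$, and $J(t)=1-t^2/4+O(t^4)$ as $t\to 0$. Below, $\kappa_q$ is a positive finite constant depending only on $q$.

If $0<q<2$, a change of variables shows that $t^q=\kappa_q\int_0^{\infty}(1-J(rt))\,r^{-1-q}dr$ for $t\gr 0$. The integrand is non-negative, so
Tonelli's theorem and \eqref{eq:moments-1} give
\begin{equation}\label{eq:moments-2}
\E\|S_v\|_2^q=\kappa_q\int_0^{\infty}\big(1-A_v(r)\big)\,r^{-1-q}dr.
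\end{equation}

If $2<q<4$, then $t^q=\kappa_q\int_0^{\infty}(J(rt)-1+r^2t^2/4)\,r^{-1-q}dr$, and the integrand is again non-negative. Since $\E X_j^2=2$, we have
$\E\|S_v\|_2^2=2\sum_j\|v_j\|_2^2=4$. Hence
\begin{equation}\label{eq:moments-3}
\E\|S_v\|_2^q=\kappa_q\int_0^{\infty}\big(A_v(r)-1+r^2\big)\,r^{-1-q}dr.
\end{equation}

If $-2<q<0$, then $t^q=\kappa_q\int_0^{\infty}e^{-\lambda t^2/2}\lambda^{-1-q/2}d\lambda$. Expressing the Gaussian as a Fourier integral, we get
$$\E e^{-\lambda\|S_v\|_2^2/2}=\frac{1}{2\pi\lambda}\int_{\R^2}\varphi_v(x)\,e^{-\|x\|_2^2/(2\lambda )}dx
=\frac{1}{\lambda}\int_0^{\infty}A_v(r)\,e^{-r^2/(2\lambda )}\,r\,dr.$$
We integrate in $\lambda$, using Tonelli's theorem once more. With a new constant $\kappa_q$, this yields
\begin{equation}\label{eq:moments-4}
\E\|S_v\|_2^q=\kappa_q\int_0^{\infty}A_v(r)\,r^{-1-q}dr,
\end{equation}
where both sides may be infinite.

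All positive moments of $S_v$ are finite. The moments of $S_w$ of order $-2<q<0$ are finite as well, because $\varphi_w$ is integrable and so $S_w$ has a
bounded density. The inequalities and their equality cases now follow from Theorem \ref{th:intro-2} and
\eqref{eq:moments-2}--\eqref{eq:moments-4}. \qed

\begin{remark}\rm
Theorem \ref{th:intro-3} has a geometric reading. Let $n\gr 3$, let $F\in {\rm Gr}_2$, let $P_F$ be the orthogonal projection onto $F$, and let $v$ be a system associated with
$F^{\perp}$. By homogeneity, for $q>-2$,
$$\E\|S_v\|_2^q=2^{-n}\,\Gamma (n+q+1)\int_{B_1^n}\|P_Fx\|_2^q\,dx.$$
Thus the plane $F=E_n^{\perp}$ maximizes the last integral when $0<q<2$, and minimizes it when $-2<q<0$ or $2<q<4$.
\end{remark}

\bigskip

\end{document}
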